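# Monotonicity of Discrete Entropy via Smoothed Fisher Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $S_n$ be a sum of $n$ i.i.d. discrete random variables in a torsion-free abelian group. Tao conjectured that $H(S_{n+1})-H(S_n)\ge \frac12\log\frac{n+1}{n}-o(1)$ as the entropy of a summand grows, in analogy with the monotonicity of differential entropy. We prove this for all distributions of finite entropy, with error $O((1+H)e^{-2H}/n)$, where $H=H(S_{n+1})$ and the constant is absolute. We also prove a discrete entropy power inequality for arbitrary independent summands. Both proofs study the Fisher information of a Gaussian-smoothed sum as a function of the smoothing radius.

## 1 Introduction

How much entropy does one more independent summand add? For i.i.d. real random variables with a density, Artstein, Ball, Barthe and Naor [ABBN04] showed that the partial sums satisfy
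$$h(S_{n+1})-h(S_n)\ \ge\ \tfrac12\log\tfrac{n+1}{n},$$
with equality for Gaussians. The case $n=1$ follows from the entropy power inequality of Shannon and Stam [Sta59].

For discrete variables and Shannon entropy $H$ the inequality is false, since a constant gains nothing. Tao [Tao10] proved that in a torsion-free group the case $n=1$ is restored in the limit of large entropy. He conjectured the same for every $n$.

**Conjecture (Tao).** *For every $n\ge1$ and $\eta>0$, i.i.d. variables in a torsion-free abelian group with sufficiently large finite entropy satisfy $H(S_{n+1})-H(S_n)\ge\frac12\log\frac{n+1}{n}-\eta$.*

The continuous proof uses Fisher information, which is infinite for a discrete distribution. Gupta, Lee, Price and Valiant [GLPV22] faced a similar difficulty in location estimation. Their remedy was to add Gaussian noise of radius $r$, work with the *smoothed* Fisher information $\mathcal I_r$, and tune $r$. We use this idea to prove the conjecture, with an exponentially small error and uniformly in $n$.

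### 1.1 Obstacles to a Discrete Theory

A natural plan is to add a little noise and apply the continuous inequality. Two informal examples show what this plan must overcome.

**A progression with a hidden step.** Let $X=MU+B$, where $U$ is uniform on $\{1,\dots,K\}$, $B$ is a fair bit, and $M,K$ are large. Noise of radius $r\ll M$ leaves isolated bumps, and noise of radius $r\gg MK$ swamps the distribution. Only the radii in between are useful, and the entropy does not tell us where they lie.

**A set with gaps at every scale.** Let $X=\sum_{i<d}B_iM^i$ with independent fair bits $B_i$ and $M\gg n$. The entropy is $d\log2$, yet no radius makes $S_n$ look smooth. The conjecture holds here for a different reason: each of the $d$ digits gains entropy.

So we need to prove that either a good radius exists or entropy is gained at many scales.

### 1.2 Our Results and Approach

Logarithms are natural. Write $N(X)=e^{2H(X)}$ for the entropy power.

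**Theorem 1.1 (Discrete monotonicity).** *There is an absolute constant $C$ with the following property. Let $X_1,X_2,\dots$ be i.i.d. discrete random variables of finite entropy in a torsion-free abelian group. For every $n\ge1$, with $H=H(S_{n+1})$,*
$$H(S_{n+1})-H(S_n)\ \ge\ \frac12\log\frac{n+1}{n}-\frac{C(1+H)e^{-2H}}{n},$$
*and*
$$\frac{N(S_{n+1})}{n+1}\ \ge\ \frac{N(S_n)}{n}-\frac{C(1+H)}{n(n+1)}.$$

Since $H\ge H(X_1)$, this proves the conjecture, with an entropy threshold that does not depend on $n$. Our second result drops the assumption of identical distributions.

**Theorem 1.2 (Discrete entropy power inequality).** *Let $X_1,\dots,X_k$, $k\ge2$, be independent discrete random variables of finite entropy in a torsion-free abelian group. If their sum $S$ is not constant, then*
$$N(S)\ \ge\ \exp\Big(-\frac{5}{2(k-1)H(S)}\Big)\cdot\frac1{k-1}\sum_{j=1}^kN(S-X_j).$$

For $k=2$ this is Shannon's inequality $N(X+Y)\ge N(X)+N(Y)$ up to the factor $e^{-5/(2H(X+Y))}$. No relation between $H(X)$ and $H(Y)$ is required.

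The proofs track $r^2\mathcal I_r\in(0,1]$, which is near $0$ when the distribution looks smooth at radius $r$. Given any cut radius, we use data processing below the cut and the continuous monotonicity inequality above it. The only loss is the value of $r^2\mathcal I_r$ near the cut.

To find a good cut, we split the smoothed score into a part that depends only on the noise and a remainder. The remainder produces entropy gain below the cut. The nonlinear noise-dependent part produces gain above the cut, and it forces $r^2\mathcal I_r$ to decay. If the total gain is small, the curve $r\mapsto r^2\mathcal I_r$ must have a valley whose depth is governed by the entropy.

Some error term is necessary at every entropy level (Section 6). We do not claim that the error terms in Theorems 1.1 and 1.2 are optimal.

### 1.3 Notations

We write $A\lesssim B$ if $A\le CB$, where $C$ denotes an absolute constant that may change between occurrences. Norms and inner products of random variables are in $L^2$. The orthonormal Hermite polynomials are $h_0,h_1,\dots$.

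Let $S$ be real and finitely supported, and let $Z\sim\mathcal N(0,1)$ be independent of $S$. We index the radius by $u=\log r^2$. Let $W=S+rZ$ have density $p$ and Fisher information $\mathcal I_r$. The normalized score and the *profile* of $S$ are
$$\xi=-r\,\frac{p'(W)}{p(W)}=\mathbb E[Z\mid W],\qquad \psi_S(u)=\mathbb E\,\xi^2=r^2\mathcal I_r .$$

## 2 Related Work

The continuous inequality of [ABBN04] was simplified by Tulino and Verdú [TV06] and extended by Madiman and Barron [MB07]. Our Lemma 4.2 refines their projection argument by retaining a remainder term. Johnson and Barron [JB04] used such remainders to obtain rates in the entropic central limit theorem.

In the discrete setting, Tao's proof for $n=1$ uses an inverse sumset theorem. Haghighatshoar, Abbe and Telatar [HAT14] gave non-asymptotic bounds for two summands with a smaller limiting constant. Entropy power inequalities are also known for special families, including binomial [HV03] and uniform [WM15] distributions.

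The closest work we know is by Gavalakis [Gav24], who proved the conjecture for log-concave distributions on $\mathbb Z$ by adding uniform noise. His error is of order $H(X_1)e^{-H(X_1)}$ for fixed $n$. Fradelizi, Gavalakis and Rapaport [FGR24] treated isotropic log-concave vectors on $\mathbb Z^d$, where the constant becomes $d/2$. Theorem 1.1 needs no shape assumption, doubles the exponent of [Gav24], and is uniform in $n$. We know of no earlier proof for general distributions. We have not been able to compare with the latest preprints on the conjecture, so independent proofs of its qualitative form may exist.

The dichotomy between smooth and atomic scales is familiar from work of Hochman [Hoc14] and Varjú [Var19] on entropy growth under convolution. We do not use their theorems. From [GLPV22] we take the quantity $\mathcal I_r$ and the optimization over $r$. We also use their representation of scores and shifted densities as conditional expectations over the noise (their Lemma A.1). Our Lemma 3.3 builds on their approach to bounding the score at a shifted point.

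## 3 Growth and decay of $r$-smoothed Fisher information

This section concerns one finitely supported real variable $S$, with profile $\psi=\psi_S$. The proofs are in Appendix A. The first lemma collects standard facts.

**Lemma 3.1.** *The function $\psi$ is smooth, takes values in $(0,1]$, and tends to $1$ at $\pm\infty$. Regarding $\xi$ as a function of $(S,Z)$,*
$$2H(S)=\int_{\mathbb R}(1-\psi)\,du,\qquad \psi'=\psi-\mathbb E(\partial_Z\xi)^2 .$$

Expand the part of the score that depends only on the noise:
$$\alpha(Z)=\mathbb E[\xi\mid Z]=\sum_m\alpha_mh_m(Z).$$
Here $\alpha_0=0$ and $\alpha_1=\mathbb E[\xi Z]=\psi$. Define
$$a=\sum_{m\ge2}\alpha_m^2,\qquad v=\|\xi-\alpha(Z)\|^2 .$$
Both are functions of $u$, and orthogonality gives
$$a+v=\psi(1-\psi).\tag{1}$$

**Lemma 3.2.** *We have $\psi'\le\psi-\sum_m m\alpha_m^2\le v-a$. In particular,*
$$\psi'\le v\le\psi\qquad\text{and}\qquad \psi'\le 2v-\psi(1-\psi).$$

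Thus the profile decays wherever $v$ is small compared with $\psi(1-\psi)$. The decay accelerates as $\psi$ gets smaller.

**Lemma 3.3.** *There is an absolute constant $C_0\ge1$ such that, whenever $L=\log(1/\psi)\ge1$,*
$$\psi'\le-L(\psi-v)+C_0L^{3/4}\psi .$$

## 4 A Multiscale Analysis of the Entropy Power Deficit

It suffices to prove both theorems for finitely supported real variables. Indeed, split $X_i=X_i'+X_i''$ with $X_i'=X_i\mathbf 1\{X_i\in A\}$ and $A$ finite. As $A$ exhausts the supports, $H(X_i'')\to0$. Replacing each $X_i$ by $X_i'$ changes the entropy of any partial sum by at most $\sum_iH(X_i'')$, and the claimed inequalities pass to the limit. Finally, a finitely generated torsion-free abelian group embeds in $\mathbb R$.

Let $S=X_1+\dots+X_k$, and let $\psi,a,v$ refer to $S$. Let $\psi_j$ be the profile of $S-X_j$. Define the *deficit* $D$ by
$$\bar N=\frac1{k-1}\sum_jN(S-X_j),\qquad D=\log\frac{\bar N}{N(S)} .$$
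There is nothing to prove if $D<0$, so assume $D\ge0$. Set
$$\ell_j=\log\frac{\bar N}{N(S-X_j)}\ge0,\qquad w_j=\frac{e^{-\ell_j}}{k-1},\qquad b_j=1-e^{-\ell_j}.$$
Then $\sum_jw_j=\sum_jb_j=1$. We compare profiles at equal radii and at shifted radii:
$$g_j(u)=\psi_j(u)-\psi(u),\qquad G(u)=\sum_jw_j\psi_j(u-\ell_j)-\psi(u).$$
By Lemma 3.1,
$$\int_{\mathbb R}g_j=2H(S)-2H(S-X_j)=\ell_j-D.\tag{2}$$
The next two lemmas, proved in Appendix B, bound these gains from below.

**Lemma 4.1.** *Let $E_j$ denote averaging over $X_j$, and let $v_j=\|\xi-E_j\xi\|^2$. Then*
$$\psi_j\ge\frac{\psi^2}{\psi-v_j},\qquad g_j\ge v_j,\qquad \sum_jv_j\ge v .$$

**Lemma 4.2.** *We have $G\ge\dfrac{1-\sum_jb_j^2}{k-1}\,a\ge0$.*

The following identity formalizes the cut.

**Lemma 4.3.** *For every $u\in\mathbb R$,*
$$D+\sum_jw_j\int_{-\infty}^{u-\ell_j}g_j+\int_u^\infty G\ =\ \sum_jw_j\int_{u-\ell_j}^u\psi .$$

*Proof.* Split the integral in (2) at $u-\ell_j$, and write $g_j=(1-\psi)-(1-\psi_j)$ on the right-hand part. Shifting the variable in the integral of $1-\psi_j$ gives
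$$\ell_j-D=\int_{-\infty}^{u-\ell_j}g_j+\int_{u-\ell_j}^u(1-\psi)+\int_u^\infty\big(\psi_j(s-\ell_j)-\psi(s)\big)\,ds .$$
Multiply by $w_j$ and sum over $j$. ∎

Averaging over the cut already yields Theorem 1.2.

*Proof of Theorem 1.2.* Choose an index $*$ maximizing $\ell_j$, so that $w_*$ is the smallest weight. Since $\ell_je^{-\ell_j}\le b_j$ and $\sum_{j\ne*}b_j=e^{-\ell_*}$,
$$\sum_jw_j\ell_j\le w_*(1+\ell_*).\tag{3}$$
Put $V=\int_{\mathbb R}v$. Lemma 4.1, (2) and (3) give
$$V\le\sum_j\int_{\mathbb R} g_j\le\frac1{w_*}\sum_jw_j\ell_j\le1+\ell_* .$$
The profile has the same limit at both ends. So Lemma 3.2 gives
$$\int_{\mathbb R}\psi(1-\psi)\le2V,\qquad\int_{\mathbb R}|\psi'|=2\int_{\mathbb R}(\psi')_+\le2V .$$
Consequently, for $s\ge0$,
$$\int_{\mathbb R}\psi(u-s)(1-\psi(u))\,du\le\int_{\mathbb R}\psi(1-\psi)+s\int_{\mathbb R}|\psi'|\le2V(1+s).$$

All gains are nonnegative, so Lemma 4.3 implies $D\le\sum_jw_j\int_0^{\ell_j}\psi(u-s)\,ds$. Multiply by $1-\psi(u)$ and integrate over $u$:
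$$2H(S)\,D\le V\sum_jw_j\ell_j(2+\ell_j)\le\frac{e^{-\ell_*}(1+\ell_*)^2(2+\ell_*)}{k-1}\le\frac5{k-1}.$$
The last numerator is largest at $\ell_*=\sqrt3$, where it is less than $5$. ∎

## 5 Exponentially Small Error for Identical Summands

Now let the summands be i.i.d., with $k=n+1$. Then $w_j=b_j=1/k$, every $\ell_j$ equals $\ell=\log\frac k{k-1}$, and
$$D=\ell-2\big(H(S_k)-H(S_{k-1})\big).$$
Instead of averaging over the cut, we place it at the minimum of the profile. The following inverse theorem says that this minimum is very small.

**Theorem 5.1 (A good radius exists).** *Let the summands be i.i.d., real and finitely supported, and suppose $D\ge0$. Put $H=H(S_k)$ and $\mu=\min_u\psi_{S_k}(u)$. Then*
$$D\le\frac{\mu}{k-1}\qquad\text{and}\qquad\mu\lesssim(1+H)e^{-2H}.$$

The proof is in Appendix C. In outline, cutting at the minimum shows that the gains on both sides are $O(\mu/k)$. To the left, $v$ is therefore small, and Lemma 3.3 makes the profile fall doubly exponentially. To the right, $a$ is small, and the profile rises like that of a Gaussian. The two sides contribute at most $\log\log(e/\mu)+O(1)$ and $\log(1/\mu)+O(1)$ to $2H$.

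*Proof of Theorem 1.1.* By the reduction in Section 4, we may assume that the summands are real and finitely supported and that $D\ge0$. Theorem 5.1 gives $D\lesssim(1+H)e^{-2H}/n$, which is the first inequality. Since $D\le\ell\le\log2$,
$$\frac{N(S_n)}n-\frac{N(S_{n+1})}{n+1}=\frac{e^{2H}}{n+1}(e^D-1)\le\frac{2De^{2H}}{n+1}\lesssim\frac{1+H}{n(n+1)}.\qquad∎$$

## 6 Lower Bounds from the Discrete Gaussian

The discrete Gaussian shows that large entropy never restores the exact inequality. It also shows that Theorem 5.1 finds a radius of the best possible quality. The proof is in Appendix D.

**Theorem 6.1.** *For $\sigma\ge2$, let $X_1,X_2$ be independent with $\Pr[X_i=x]\propto e^{-x^2/2\sigma^2}$ on $\mathbb Z$. Then $H(X_1)=\log\sigma+O(1)$, and*
$$H(S_2)-H(X_1)\le\tfrac12\log2-c\,e^{-2\pi^2\sigma^2}$$
*for an absolute constant $c>0$. Every sufficiently long finite truncation of this distribution has $D>0$ and $\mu\gtrsim(1+H)e^{-2H}$, in the notation of Theorem 5.1 with $k=2$.*

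## 7 Future Directions

The deficit exhibited in Theorem 6.1 is doubly exponentially small in the entropy, whereas our upper bound is singly exponential. Because the bound on $\mu$ is sharp, an improvement would have to use cancellation between the two sides of Lemma 4.3.

A second question is whether the error of Theorem 1.1 also holds for unequal summands. This would give $N(X+Y)\ge N(X)+N(Y)-O(1+H(X+Y))$ for all independent integer-valued $X$ and $Y$ of finite entropy.

## Appendix A. Proofs from Section 3

*Proof of Lemma 3.1.* Since $S$ is bounded, $\xi=(W-\mathbb E[S\mid W])/r$ is a smooth function of $W$ with bounded derivatives of all positive orders. Together with the Gaussian tails, this justifies differentiation under the integral sign.

Jensen's inequality gives $\psi\le1$, and the Cramér–Rao inequality gives $\psi\ge r^2/(\operatorname{Var}S+r^2)$. Hence $\psi>0$ and $\psi(+\infty)=1$. As $r\to0$, rounding $W$ to the nearest support point recovers $Z$ with vanishing mean-square error. Since $1-\psi=\|Z-\xi\|^2$, it follows that $\psi(-\infty)=1$.

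With $t=r^2$, we use the standard heat-flow identities [Sta59, Vil00]
$$\frac{d}{dt}h(W)=\tfrac12\mathcal I_r,\qquad\frac d{dt}\mathcal I_r=-\mathbb E\big[(\log p)''(W)^2\big].$$
The second gives the formula for $\psi'$, because $\partial_Z\xi=-t(\log p)''(W)$. By the first, the mutual information $h(W)-\frac12\log(2\pi et)$ between $S$ and $W$ has $u$-derivative $\frac12(\psi-1)$. This mutual information goes from $H(S)$ at $u=-\infty$ to $0$ at $u=+\infty$, which gives the entropy formula (see also [GSV05]). ∎

*Proof of Lemma 3.2.* Averaging over $S$ and using Jensen's inequality,
$$\mathbb E(\partial_Z\xi)^2\ge\mathbb E\,\alpha'(Z)^2=\sum_mm\alpha_m^2\ge\psi^2+2a .$$
Apply Lemma 3.1 and (1). ∎

*Proof of Lemma 3.3.* Rescale so that $r=1$, and write $\xi=f(W)$. For real $x$, let $p_x=p(\cdot-x)$ and $Q=L+x^2\ge1$.

**The score at a shifted point.** Writing $p$ as a Gaussian mixture gives
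$$\frac{p_x(W)}{p(W)}=\mathbb E\big[e^{xZ-x^2/2}\mid W\big],$$
so this ratio has second moment at most $e^{x^2}$. Jensen's inequality applied to $\xi=\mathbb E[Z\mid W]$ gives $\mathbb E\xi^8\le105$ and $\mathbb Ee^{s\xi}\le e^{s^2/2}$. Hence $\Pr[|\xi|>\tau]\le2e^{-\tau^2/2}$. Also,
$$\|\sqrt{p_x}-\sqrt p\|_{L^2(\mathbb R)}\le|x|\,\|(\sqrt p)'\|_{L^2(\mathbb R)}=\tfrac12|x|\sqrt\psi.\tag{4}$$

Take $\tau^2=8Q$. Two applications of Cauchy–Schwarz give
$$\int_{|f|>\tau}f^2p_x\lesssim e^{x^2/2-\tau^2/8}\le\psi .$$
On $\{|f|\le\tau\}$, use $p_x\le2p+2(\sqrt{p_x}-\sqrt p)^2$ and (4). The integral there is at most $2\psi+\tau^2x^2\psi/2$. Therefore
$$\int f^2p_x\lesssim Q^2\psi.\tag{5}$$

**An entire function.** Let
$$F(\theta)=\sum_m\frac{\alpha_m\theta^m}{\sqrt{m!}}=\mathbb E\big[\xi\,e^{\theta Z-\theta^2/2}\big].$$
For $\theta=x+iy$, a Gaussian change of measure gives $F(\theta)=e^{y^2/2}\,\mathbb E[f(W+x)e^{iyZ}]$. By (5),
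$$|F(x+iy)|\lesssim Q\sqrt\psi\,e^{y^2/2}.$$
On the real axis, $F(x)=\int f\,(p_x-p)$. Factor $p_x-p$ as a difference of squares. Cauchy–Schwarz, (4) and (5) then give $|F(x)|\lesssim Q^{3/2}\psi$.

Consider $F(\theta)/(\theta+i\sqrt L)^3$ on the strip $0\le y\le\sqrt L$, where $Q\le|\theta+i\sqrt L|^2\le4Q$. This function is analytic and bounded. It is $O(e^{-L})$ on the lower edge and $O(1)$ on the upper edge. The three-lines theorem and the symmetry $F(\bar\theta)=\overline{F(\theta)}$ imply
$$|F(x+iy)|\lesssim Q^{3/2}\psi\,e^{|y|\sqrt L}\qquad(|y|\le\sqrt L).$$
Since $\psi=e^{-L}$, we obtain on this strip
$$|F(\theta)|^2e^{-|\theta|^2}\lesssim\psi\,Q^3e^{-x^2}e^{-(\sqrt L-|y|)^2}.\tag{6}$$

**The Hermite coefficients.** For the measure $d\gamma=\pi^{-1}e^{-|\theta|^2}dx\,dy$, orthogonality of monomials gives
$$\int|F|^2d\gamma=\sum_m\alpha_m^2=\psi-v,\qquad\int|\theta|^2|F|^2d\gamma=\sum_m(m+1)\alpha_m^2 .$$
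Put $Y=\sqrt L-L^{1/4}$, so that $L-2L^{3/4}\le Y^2\le L$. By (6), the region $|y|\le Y$ contributes at most $C\psi L^{7/2}e^{-\sqrt L}\lesssim\psi/L$ to the first integral. Outside this region $|\theta|^2\ge Y^2$. Thus
$$\sum_m(m+1)\alpha_m^2\ge Y^2\big(\psi-v-C\psi/L\big)\ge L(\psi-v)-CL^{3/4}\psi .$$
Lemma 3.2 gives $\psi'\le2\psi-\sum_m(m+1)\alpha_m^2$, which completes the proof. ∎

## Appendix B. Proofs omitted in Section 4

We use the Efron–Stein inequality [ES81]. For a function $\phi$ of independent variables, it states that $\operatorname{Var}\phi\le\sum_j\|\phi-P_j\phi\|^2$, where $P_j$ averages over the $j$th variable.

*Proof of Lemma 4.1.* Let $\xi_j=\mathbb E[Z\mid W-X_j]$, so that $\|\xi_j\|^2=\psi_j$. By independence, $\xi_j=\mathbb E[Z\mid W-X_j,\,X_j]$. Since $\xi$ is a function of this pair,
$$\psi=\langle Z,\xi\rangle=\langle\xi_j,\xi\rangle=\langle\xi_j,E_j\xi\rangle .$$
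Cauchy–Schwarz gives $\psi^2\le\psi_j(\psi-v_j)$. Hence $\psi_j\ge\psi^2/(\psi-v_j)\ge\psi+v_j$. The last claim is Efron–Stein applied conditionally on $Z$. ∎

*Proof of Lemma 4.2.* Write $Z=\sum_j\sqrt{b_j}\,Z_j$ with independent standard Gaussians $Z_j$. Let $P_j$ average over the pair $(X_j,Z_j)$, and put $\mathcal E(\phi)=\sum_j\|\phi-P_j\phi\|^2$. Define
$$Z^{(j)}=e^{\ell_j/2}\sum_{i\ne j}\sqrt{b_i}\,Z_i,\qquad \zeta_j=\mathbb E\big[Z^{(j)}\,\big|\,S-X_j+re^{-\ell_j/2}Z^{(j)}\big].$$
The variable $Z^{(j)}$ is standard Gaussian, so $\|\zeta_j\|^2=\psi_j(u-\ell_j)$. Also $\mathbb E[Z^{(j)}\mid S,Z]=e^{-\ell_j/2}Z$. Conditioning as in the previous proof gives
$$\langle\zeta_j,P_j\xi\rangle=\langle Z^{(j)},\xi\rangle=e^{-\ell_j/2}\psi .$$
Expanding $\|\zeta_j-e^{\ell_j/2}P_j\xi\|^2\ge0$ yields
$$\psi_j(u-\ell_j)\ge2\psi-e^{\ell_j}\|P_j\xi\|^2 .$$
Multiply by $w_j$ and sum. Since $w_je^{\ell_j}=1/(k-1)$ and $\sum_j\|P_j\xi\|^2=k\psi-\mathcal E(\xi)$, we get
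$$G\ge\frac{\mathcal E(\xi)-\psi}{k-1}.\tag{7}$$

Averaging over all the $X_i$ is an orthogonal projection that commutes with every $P_j$ and sends $\xi$ to $\alpha(Z)$. Therefore
$$\mathcal E(\xi)=\mathcal E(\alpha(Z))+\mathcal E(\xi-\alpha(Z))\ge\mathcal E(\alpha(Z))+v,$$
by Efron–Stein. Mehler's formula gives $P_jh_m(Z)=(1-b_j)^{m/2}h_m(Z^{(j)})$. Hence
$$\mathcal E(\alpha(Z))=\sum_m\alpha_m^2\sum_j\big(1-(1-b_j)^m\big)\ge\psi^2+\Big(2-\sum_jb_j^2\Big)a .$$
By (1), $\mathcal E(\xi)-\psi\ge(1-\sum_jb_j^2)\,a$. Substitute this into (7). ∎

## Appendix C. Proof of Theorem 5.1 in Section 5

By symmetry, all $\psi_j$ equal one function $\psi_-$, and all $v_j$ are at least $v/k$. Lemmas 4.1 and 4.2 become
$$\psi_-\ge\frac{\psi^2}{\psi-v/k}\ge\psi+\frac vk,\qquad G(u)=\psi_-(u-\ell)-\psi(u)\ge\frac{a(u)}k.\tag{8}$$

The minimum $\mu$ is attained at some $u_0$, by Lemma 3.1. Set $u_1=u_0+\ell$. Since $\psi'\le\psi$,
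$$\int_{u_0}^{u_1}\psi\le\mu(e^\ell-1)=\frac{\mu}{k-1}.$$
Apply Lemma 4.3 at $u_1$. All three terms on its left side are nonnegative, so (8) gives
$$D\le\frac\mu{k-1},\qquad\int_{-\infty}^{u_0}v\le2\mu,\qquad\int_{u_1}^\infty G\le\frac\mu{k-1}.\tag{9}$$
This proves the first claim. For the second, we bound $2H=\int(1-\psi)$ on each side of the minimum.

### C.1 Radii below the minimum

Integrating $\psi'\le2v-\psi(1-\psi)$ and using (9),
$$\int_{-\infty}^{u_0}\psi(1-\psi)\le4\mu+1-\mu\le4 .$$
Let $L(u)=\log(1/\psi(u))$ and $L_0=(2C_0)^4$. The set $\{u<u_0:L(u)\le L_0\}$ therefore contributes at most $4e^{L_0}$ to $\int(1-\psi)$.

To measure the remaining set, define
$$\Phi(l)=\int_{L_0}^{\max(l,L_0)}\frac{ds}{s-C_0s^{3/4}} .$$
For $s\ge L_0$, the denominator is at least $s/2$, and the integrand is at most $1/s+2C_0s^{-5/4}$. Thus $\Phi(l)\le\log(1+l)+C$.

Where $L>L_0$, Lemma 3.3 gives $L'\ge L-C_0L^{3/4}-Lv/\psi$. Since $\psi\ge\mu$,
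$$(\Phi\circ L)'\ge1-2v/\mu$$
on this set. The function $\Phi\circ L$ is locally Lipschitz, has derivative zero almost everywhere off this set, and vanishes near $-\infty$. Integrating and using (9),
$$\big|\{u<u_0:L(u)>L_0\}\big|\le\Phi\big(\log(1/\mu)\big)+4 .$$
We conclude that
$$\int_{-\infty}^{u_0}(1-\psi)\le\log\log(e/\mu)+C.\tag{10}$$

### C.2 Radii above the minimum

Let $T(x)=kx/(k-1+x)$. By (1) and (8), at every $u$,
$$\psi_-\ge\frac{k\psi^2}{(k-1+\psi)\psi+a}\ge T(\psi)-\frac{ka}{(k-1)^2}\ge T(\psi)-4G .$$
Since $\psi(u+\ell)=\psi_-(u)-G(u+\ell)$, it follows that
$$\psi(u+\ell)\ge T(\psi(u))-\eta(u),\qquad \eta(u):=4G(u)+G(u+\ell).\tag{11}$$
By (9) and $\ell\ge1/k$,
$$\int_{u_1}^\infty\eta\le\frac{5\mu}{k-1}\le10\mu\ell .$$

We use (11) twice. First, $T(x)-x\ge x(1-x)/k$. Integrating over $[u_1,\infty)$ and telescoping,
$$\frac1k\int_{u_1}^\infty\psi(1-\psi)\le\int_{u_1}^{u_1+\ell}(1-\psi)+10\mu\ell\le11\ell.\tag{12}$$

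Second, taking logarithms in (11) and using $\psi\ge\mu$ gives
$$\log\psi(u+\ell)\ge\log T(\psi(u))-\eta(u)/\mu .$$
For $0<x\le1$, the bound $(1-x)^{i-1}\ge1-(i-1)x$ gives
$$\log\frac{T(x)}x=\sum_{i\ge1}\frac{(1-x)^i}{ik^i}\ge\ell(1-x)-\frac{x(1-x)}k .$$
Integrate, telescope again, and apply (12):
$$\ell\int_{u_1}^\infty(1-\psi)\le\int_{u_1}^{u_1+\ell}\log\frac1\psi+10\ell+11\ell\le\ell\Big(\log\frac1\mu+21\Big).\tag{13}$$

### C.3 Combining the two ranges

The interval $[u_0,u_1]$ has length less than $1$. So (10) and (13) give
$$2H\le\log(1/\mu)+\log\log(e/\mu)+C,$$
that is, $\mu\lesssim e^{-2H}\log(e/\mu)$. If $\mu\ge e^{-2H}$, the logarithm is at most $1+2H$, and the claim follows. If $\mu<e^{-2H}$, the claim holds trivially. ∎

## Appendix D. Proof of Theorem 6.1 in Section 6

By Poisson summation,
$$K_s:=\sum_{x\in\mathbb Z}e^{-x^2/2s^2}=\sqrt{2\pi}\,s\sum_{j\in\mathbb Z}e^{-2\pi^2s^2j^2}.$$
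We have $H(X_1)=\log K_\sigma+\mathbb EX_1^2/(2\sigma^2)$ and $\mathbb EX_1^2\lesssim\sigma^2$. Hence $H(X_1)=\log\sigma+O(1)$.

Gibbs' inequality, with the discrete Gaussian of parameter $\sqrt2\sigma$ as reference, gives
$$H(S_2)\le\log K_{\sqrt2\sigma}+\frac{2\,\mathbb EX_1^2}{4\sigma^2}.$$
Subtracting,
$$H(S_2)-H(X_1)\le\log\frac{K_{\sqrt2\sigma}}{K_\sigma}\le\tfrac12\log2-c\,e^{-2\pi^2\sigma^2}.$$
By the continuity noted in Section 4, sufficiently long truncations have $D>0$ and $H=\log\sigma+O(1)$. They also have $\operatorname{Var}S_2\lesssim\sigma^2$.

For any integer-valued $S$, integration by parts against $\sin(2\pi W)$ and Cauchy–Schwarz give
$$\psi\ge r^2\,\frac{\big(2\pi\,\mathbb E\cos2\pi W\big)^2}{\mathbb E\sin^22\pi W}\ge e^{-4\pi^2r^2}.$$
Here we used $\mathbb E\cos2\pi W=e^{-2\pi^2r^2}$ and $\mathbb E\sin^22\pi W\le4\pi^2r^2$.

If $4\pi^2r^2\le\log\sigma$, this gives $\psi\ge1/\sigma$. Otherwise, the Cramér–Rao bound gives $\psi\ge r^2/(\operatorname{Var}S_2+r^2)\gtrsim\sigma^{-2}\log\sigma$. In both cases $\psi\gtrsim(1+H)e^{-2H}$. ∎
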